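\documentclass[11pt, reqno]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{{\cal F}}
\def\Pol{{\cal P}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The minimal Wehrl entropy of antisymmetric wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the minimum of the Wehrl entropy over the odd wave functions on
$\R^d$. It equals $d+\gamma$, where $\gamma$ is Euler's constant, and it is attained
exactly by the first excited states of the harmonic oscillator. The inequality comes with
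a quadratic remainder whose constant does not depend on $d$. The proof combines a second
variation argument for polynomials with a study of the level lines of the Husimi function
which takes its zeros into account. As a consequence, the minimal Wehrl entropy of two
identical spinless fermions in $\R^d$ is found to be $2d+\gamma$.
\end{abstract}

\section{Introduction}

Entropic forms of the uncertainty principle limit the extent to which a quantum state can
be localized in phase space. Two of them are classical. The first one bounds the sum of
the position and momentum entropies (see \cite{Be}, \cite{BM}). The second one concerns the
entropy of the Husimi function, or equivalently, of the spectrogram with Gaussian window.
Wehrl \cite{W} conjectured that this entropy is smallest for coherent states, where its
value is $d$ for $d$ degrees of freedom. The conjecture was proved by Lieb \cite{L}, and the
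cases of equality were settled by Carlen \cite{C}. There is by now an extensive literature
on extensions to general convex functionals and to other groups, see e.g. \cite{LS},
\cite{NT}, \cite{K} and \cite{F}.

The minimizers in both inequalities are Gaussians, and these are not available
if the wave function is required to be odd. Such a requirement is imposed by the Pauli
principle on the relative motion of two electrons in a triplet state. The problem of
finding the best phase space localization under this constraint was raised by Salcedo
\cite{S1}, \cite{S2}. He formulated it for the sum of the position and momentum entropies
and conjectured, for $d=1$, that the infimum is approached by functions resembling a
Dirac comb and is not attained.

The corresponding question for the Wehrl entropy is whether the first excited state, with
entropy $d+\gamma=d+0.5772\ldots$, is the best odd state. We have not found it stated
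explicitly, and as far as we know it has not been answered even for $d=1$. The entropies of
number states and of superpositions of two coherent states have been studied in quantum
optics, see e.g. \cite{MMW}. The closest general result is the stability theorem of
Frank, Nicola and Tilli \cite{FNT}. It implies that the entropy of odd states stays away
from $d$, but does not identify the gap. A direct adaptation of the methods of \cite{LS},
\cite{NT} or \cite{K} cannot succeed, because they treat all convex functionals of the
Husimi function at once. Among odd states, different convex functionals turn out to prefer
different states.

In this paper we answer the question affirmatively in every dimension. We show that a
normalized odd wave function has Wehrl entropy at least $d+\gamma$, and that the excess is at
least $1/200$ times its squared distance from the first excited eigenspace of the
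harmonic oscillator (Theorem \ref{main}). This yields the sharp form of Wehrl's bound for
two fermions, together with all its minimizers (Theorem \ref{fermions}). The answer is thus of a
different nature than the one expected for Salcedo's functional, about which we make no
claim.

The proof takes place in the Fock space and has two parts. We first minimize over odd
polynomials of bounded degree, and test the second variation with the functions
$\partial_i\partial_jF$ and $z_i\partial_jF$. Testing stability with variations derived from
symmetries is an old device in geometry \cite{LaSi}, and the averaging over complex
directions which we employ was recently used for another entropy problem by Adesso \cite{A}.
It turns out that a minimizer depends on one variable only, and is either linear or
carries less than $3/5$ of its squared norm in the linear term. The second possibility is excluded by the
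level set method of Nicola and Tilli \cite{NT} and Kulikov \cite{K}. Here the zero at the
origin is essential: it creates a hole in the superlevel sets, and a small derivative
at this zero prevents their outer boundary from being round.

Section 2 collects what is needed about the Fock space and discusses two examples.
Section 3 deals with the variational problem for polynomials. The level lines are studied in
Section 4, and the entropy inequality is derived in Section 5. Section 6 contains the
consequences for mixed states and for pairs of fermions.

\section{Fock space and Wehrl entropy}

Let $m$ be $\pi^{-d}$ times the Lebesgue measure on $\C^d$, and put
$d\mu(z)=e^{-|z|^2}dm(z)$. The Fock space $\F_d$ consists of the entire functions in
$L^2(\mu)$. Its scalar product and norm are denoted by $\langle\,.\,,\,.\,\rangle$ and
$\|\,.\,\|$. The monomials $z^\alpha/\sqrt{\alpha!}$ form an orthonormal basis, and
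$|F(z)|^2\le\|F\|^2e^{|z|^2}$ for $F\in\F_d$. For polynomials $f,g$ we have
\begin{equation}\label{adjoint}
\langle z_jf,g\rangle=\langle f,\partial_jg\rangle,\qquad
\|z_jf\|^2=\|f\|^2+\|\partial_jf\|^2 .
\end{equation}
The Bargmann transform \cite{Ba} maps $L^2(\R^d)$ unitarily onto $\F_d$ and sends the
Hermite functions to the normalized monomials. Hence odd wave functions correspond to odd
entire functions, and the first excited states correspond to linear forms. We write
\[ PF:=\sum_{j=1}^d\partial_jF(0)\,z_j \]
for the orthogonal projection onto the linear forms. For $F\in\F_d$ put
\[ u_F(z):=|F(z)|^2e^{-|z|^2},\qquad S(F):=-\int_{\C^d}u_F\log u_F\,dm. \]
If $\|F\|=1$, then $u_F\le1$ is a probability density, called the Husimi function of $F$, and
$S(F)\in[0,\infty]$ is the Wehrl entropy. The functional $S$ is invariant under unitary changes of
variables in $\C^d$, it is additive for tensor products of unit vectors, and
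\begin{equation}\label{scaling}
S(cF)=|c|^2S(F)-|c|^2\log|c|^2\qquad(\|F\|=1,\ c\in\C).
\end{equation}
For a density operator $\rho=\sum_k\lambda_k\langle\,.\,,F_k\rangle F_k$ on $\F_d$, the entropy
$S(\rho)$ is defined in the same way from $u_\rho=\sum_k\lambda_ku_{F_k}$. The coherent states are
the functions $k_a(z)=e^{z\cdot\ol a-|a|^2/2}$, $a\in\C^d$. The following result will be
used in Section 6 only.

\begin{thm}\label{lieb} (Lieb \cite{L}, Carlen \cite{C})
Every density operator $\rho$ on $\F_d$ satisfies $S(\rho)\ge d$. Equality holds if and
only if $\rho$ is the projection onto a coherent state.
\end{thm}

Let us look at two examples with $d=1$. For $F(z)=z$ we obtain
\[ S(F)=\int_0^\infty(s-\log s)\,se^{-s}\,ds=1+\gamma. \]
As $S(1)=1$ in one variable, every normalized linear form on $\C^d$ has entropy $d+\gamma$. The maximum of its
Husimi function is $1/e$. On the other hand, the odd unit vector
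$F(z)=\sinh(cz)/\sqrt{\sinh c^2}$, $c>0$, has $u_F(c)=(1-e^{-2c^2})/2$, which exceeds $1/e$ if $c$ is
large. Linear forms therefore do not maximize $\int u_F^r\,dm$ among odd states when $r$ is
large. They still do so for $r=2$, as a standard computation shows.

\begin{lemma}\label{square}
If $F\in\F_1$ is odd with $\|F\|=1$, then $\int u_F^2\,dm\le1/4$.
\end{lemma}

\begin{proof}
Write $F=\sum c_kz^k/\sqrt{k!}$. Expanding $F^2$, we find
\[ \int u_F^2\,dm=\sum_{n}2^{-n-1}\Big|\sum_{k\text{ odd}}\binom nk^{1/2}c_kc_{n-k}\Big|^2 . \]
Since $\sum_{k\text{ odd}}\binom nk\le2^{n-1}$, the Cauchy--Schwarz inequality bounds this by
$\frac14\sum_{k,l}|c_kc_l|^2=\frac14$.
\end{proof}

The next lemma allows us to work with polynomials.

\begin{lemma}\label{approx}
Let $F\in\F_d$ be odd, with $\|F\|=1$ and $S(F)<\infty$. Then there are odd polynomials $F_n$ of
norm $1$ such that $F_n\to F$ in $\F_d$ and $S(F_n)\to S(F)$.
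\end{lemma}

\begin{proof}
For $0<r<1$ put $F^r(z):=F(rz)$ and $\delta:=r^{-2}-1$. Then $F^r\to F$ in $\F_d$ as $r\to1$, and
by dominated convergence,
\[ S(F^r)=r^{-2d}\int u_F\,e^{-\delta|z|^2}\bigl(\delta|z|^2-\log u_F\bigr)dm\,\longrightarrow\,S(F). \]
For fixed $r$, each Taylor polynomial $g$ of $F^r$ satisfies $u_g\le e^{-(1-r^2)|z|^2}$.
As $0\le-t\log t\le\sqrt t$ on $[0,1]$, the entropies of these polynomials converge to $S(F^r)$. It remains
to normalize by means of \eqref{scaling}.
\end{proof}

\section{A variational problem for odd polynomials}

Fix $K\ge1$, and let $\Pol_K$ be the space of odd polynomials on $\C^d$ of degree at most $K$.
Throughout the paper, $\eps:=1/200$. The functional
\[ E(f):=S(f)+\eps\|Pf\|^2 \]
is continuous on $\Pol_K$. In this section, $F$ denotes a minimizer of $E$ on the unit sphere of
$\Pol_K$, and $\lambda:=E(F)$. According to \eqref{scaling},
\begin{equation}\label{minimal}
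E(f)\ge\lambda\|f\|^2-\|f\|^2\log\|f\|^2\quad\text{for all }f\in\Pol_K,
\end{equation}
with equality for $f=F$. The function
\[ V:=-\log u_F=|z|^2-\log|F|^2 \]
is even, and its product with any polynomial is $\mu$-integrable. We may thus define two Hermitian
forms on the polynomials by
\[ Q_0(f,g):=\int(V-\lambda)f\,\ol g\,d\mu,\qquad Q(f,g):=Q_0(f,g)+\eps\langle Pf,Pg\rangle. \]

\begin{lemma}\label{variation}
For all $g\in\Pol_K$,
\[ Q(F,g)=0\quad\text{and}\quad Q(g,g)\ge\|g\|^2-|\langle g,F\rangle|^2 . \]
\end{lemma}

\begin{proof}
The function $w\mapsto|w|^2\log|w|^2$ is continuously differentiable on $\C$, with gradient
$O(1+|w|^2)$. Hence we may insert $f=F+\zeta g$ into \eqref{minimal} and differentiate at
$\zeta=0$. The linear term of the difference of both sides is $2\re\bigl(\ol\zeta\,Q(F,g)\bigr)$, and it has to vanish.

For the second assertion we may now assume that $g\perp F$. If $a,b\in\C$ and $a\ne0$, then
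\begin{equation}\label{circle}
\frac1{2\pi}\int_0^{2\pi}|a+be^{i\theta}|^2\log|a+be^{i\theta}|^2\,d\theta\,\ge\,
\bigl(|a|^2+|b|^2\bigr)\log|a|^2+2|b|^2 .
\end{equation}
Indeed, the Fourier expansion of the logarithm shows that equality holds for $|b|\le|a|$.
For $|b|>|a|$, interchange $a$ and $b$ and use that $(1+x)\log x\ge2(x-1)$ for $x\ge1$.
Put $M:=1+r^2\|g\|^2$. Averaging \eqref{minimal} over $f=F+re^{i\theta}g$ and applying
\eqref{circle} at almost every point, we obtain
\[ \lambda M-M\log M\,\le\,\lambda M+r^2\bigl(Q(g,g)-2\|g\|^2\bigr). \]
Division by $r^2$ and the limit $r\to0$ give $Q(g,g)\ge\|g\|^2$.
\end{proof}

We abbreviate $F_j:=\partial_jF$ and $F_{ij}:=\partial_i\partial_jF$. Let $z'\in\C^{d-1}$ denote
the variables other than $z_i$. For almost every $z'$, the polynomial $z_i\mapsto F(z)$ has
finitely many zeros. Counting them with multiplicities, we put
\[ Z_{ij}:=\int_{\C^{d-1}}\ \sum_{z_i:\,F(z)=0}|F_j(z)|^2e^{-|z_i|^2}\,d\mu(z')\,\ge\,0 . \]
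For $d=1$ the integral is omitted.

\begin{prop}\label{key}
For all $i,j\in\{1,\dots,d\}$,
\begin{equation}\label{keyineq}
Z_{ij}+2\|F_{ij}\|^2-\eps\|PF_{ij}\|^2\,\le\,|\langle F_{ij},F\rangle|^2+|\langle F_j,F_i\rangle|^2 .
\end{equation}
\end{prop}

\begin{proof}
We have $Q_0(F,g)=-\eps\langle PF,g\rangle$ for every polynomial $g$ of degree at most $K$. For
odd $g$ this is Lemma \ref{variation}, and for even $g$ both sides vanish. Put $G:=F_j$. In the
sense of distributions, $\partial_j(VF)=VG+\ol z_jF-G$. Integration by parts and
\eqref{adjoint} therefore yield
\[ Q_0(F,z_jg)=\int\partial_j\bigl((V-\lambda)F\bigr)\,\ol g\,d\mu
=Q_0(G,g)+\langle F,z_jg\rangle-\langle G,g\rangle=Q_0(G,g). \]
It follows that $Q_0(G,g)=-\eps\,G(0)\ol{g(0)}$ whenever $\deg g\le K-1$. In particular,
\begin{equation}\label{kernel}
Q_0(G,z_iF_{ij})=0,\qquad Q_0(G,G)=-\eps|G(0)|^2=-\eps\|P(z_iG)\|^2 .
\end{equation}
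Now multiply the identity
\[ \partial_i\ol\partial_i\,u_G=\Bigl(|F_{ij}|^2+|z_iG|^2-2\re\bigl(G\,\ol{z_iF_{ij}}\bigr)-|G|^2\Bigr)e^{-|z|^2} \]
by $V-\lambda$ and integrate with respect to $m$. For fixed $z'$, the distribution
$\partial_i\ol\partial_i\log|F|^2$ is $\pi$ times the counting measure of the zeros. So the left
side gives $\|G\|^2-Z_{ij}$. Evaluating the right side by \eqref{kernel}, we arrive at
\[ Q(F_{ij},F_{ij})+Q(z_iG,z_iG)=\|G\|^2-Z_{ij}+\eps\|PF_{ij}\|^2 . \]
Both $F_{ij}$ and $z_iG$ belong to $\Pol_K$. By Lemma \ref{variation} and \eqref{adjoint}, the
left side is at least
\[ 2\|F_{ij}\|^2+\|G\|^2-|\langle F_{ij},F\rangle|^2-|\langle F_j,F_i\rangle|^2 . \]
This proves \eqref{keyineq}.
\end{proof}

The off-diagonal cases of \eqref{keyineq} reduce the problem to one dimension.

\begin{corollary}\label{onevar}
After a unitary change of variables, $F(z)=f(z_1)$ with an odd polynomial $f$ in one
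variable.
\end{corollary}

\begin{proof}
Unitary changes of variables preserve $E$ and $\Pol_K$. So we may assume that the Hermitian
matrix $(\langle F_j,F_i\rangle)$ is diagonal. For $i\ne j$, inequality \eqref{keyineq} then gives
\[ Z_{ij}+(2-\eps)\|F_{ij}\|^2\le\|F_{ij}\|^2, \]
and hence $F_{ij}=0$ and $Z_{ij}=0$. Thus $F(z)=\sum_j\varphi_j(z_j)$ with odd polynomials $\varphi_j$.
Suppose that $\varphi_i\neq0$ and $\varphi_j\neq0$ for some $i\ne j$. Then $z_i\mapsto F(z)$ has
a zero for every $z'$, while $F_j=\varphi_j'(z_j)$ is different from $0$ for almost every $z'$.
This contradicts $Z_{ij}=0$.
\end{proof}

From the diagonal case we obtain a gap for the linear coefficient.

\begin{prop}\label{gap}
The polynomial $f$ of Corollary \ref{onevar} is either linear or satisfies $|f'(0)|^2<3/5$.
\end{prop}

\begin{proof}
Put $p_n:=|f^{(n)}(0)|^2/n!$ and $p:=p_1$, and suppose that $3/5\le p<1$. In the following, $\sum'$
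denotes summation over the odd integers $n\ge3$, so that $\sum'p_n=1-p$. Since $f(0)=0$, we have
$Z_{11}\ge p$. Therefore \eqref{keyineq} implies
\[ p+2\sum\nolimits'n(n-1)p_n-6\eps p_3\,\le\,|\langle f'',f\rangle|^2+\Bigl(p+\sum\nolimits'np_n\Bigr)^2 . \]
We insert $(\sum'np_n)^2\le(1-p)\sum'n^2p_n$ and $p-p^2=p\sum'p_n$, and obtain
\begin{equation}\label{weights}
\sum\nolimits'w_np_n\le|\langle f'',f\rangle|^2,
\end{equation}
where $w_3:=3+4p-6\eps=2.97+4p$ and $w_n:=n(n-2)+p(n-1)^2$ for $n\ge5$. On the other hand,
\[ |\langle f'',f\rangle|^2\le\Bigl(\sum\nolimits'\sqrt{n(n-1)p_np_{n-2}}\Bigr)^2
\le\sum\nolimits'w_np_n\cdot\sum\nolimits'\frac{n(n-1)}{w_n}\,p_{n-2}. \]
For $n\ge5$, the quotient $w_n/(n(n-1))=\frac{n-2}{n-1}+p\,\frac{n-1}n$ increases with $n$. Hence
the last sum is at most
\[ \frac{6p}{2.97+4p}+\frac{20(1-p)}{15+16p}
=1-\frac{48p^2-3.08p-14.85}{(2.97+4p)(15+16p)}\,. \]
This is less than $1$ for $p\ge3/5$. As $\sum'w_np_n>0$, we have reached a contradiction to
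\eqref{weights}.
\end{proof}

\section{Level lines of the Husimi function}

In this section $d=1$, and $f$ is an arbitrary odd polynomial with $\|f\|=1$. We put
\[ u:=u_f,\qquad p:=|f'(0)|^2,\qquad A(t):=m(\{u>t\})\quad(t>0). \]
The function $u$ is even and real-analytic, and it vanishes at infinity. Its level sets have
measure zero, so $A$ is continuous. The critical points of $u$ form a real algebraic set. Such a set has
finitely many components, each of which is connected by piecewise smooth paths (see \cite{BCR}).
Consequently $u$ has only finitely many critical values.

Let $0<t<\max u$ be a regular value. Then $\{u=t\}$ is a finite disjoint union of analytic Jordan
curves $C$, the function $A$ is continuously differentiable near $t$, and by the coarea formula,
\[ \sigma(t):=-tA'(t)=\sum_C\sigma_C,\qquad\text{where }\ \sigma_C:=\frac1\pi\int_C\frac{ds}{|\nabla\log u|}\,. \]
For such a curve $C$, let $2\pi\ell$ be its length, $D$ the bounded domain enclosed by it,
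$a:=m(D)$, and $\nu$ the number of zeros of $f$ in $D$, counted with multiplicities. With the outer
normal $n$ of $D$, Green's formula gives
\[ \int_C\partial_n\log u\,ds=4\pi(\nu-a). \]
The integrand equals $\pm|\nabla\log u|$, with a constant sign. Hence $a>\nu$ if $C$ is the outer
boundary of a component of $\{u>t\}$, and $a<\nu$ if $C$ bounds a hole of such a component. As in
\cite{NT} and \cite{K}, the Cauchy--Schwarz inequality and the isoperimetric inequality now yield
\begin{equation}\label{basic}
\sigma_C\,\ge\,\frac{\ell^2}{|a-\nu|}\,\ge\,\frac a{|a-\nu|}\,.
\end{equation}
For curves which surround only the zero at the origin, the last step can be improved. The
argument follows Carleman's proof of the isoperimetric inequality \cite{Ca}.

\begin{lemma}\label{riemann}
Suppose that $C=-C$ and $\nu=1$. Then $p>0$, and there exists $\tau\in(0,a]$ such that
\[ \tau-\log\tau\le\log\frac pt\qquad\text{and}\qquad\ell^2\ge\frac{7a-3\tau}4\,. \]
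\end{lemma}

\begin{proof}
The map $z\mapsto-z$ has a fixed point in the closed disc $\ol D$, and $0\notin C$. So $0\in D$, and this
is the only zero of $f$ in $\ol D$. As it is simple, $p>0$. Let $\Phi(\zeta)=\sum b_n\zeta^n$ be a
conformal map of the unit disc onto $D$ with $\Phi(0)=0$. It extends conformally across the unit
circle, and it is odd by the uniqueness part of the Riemann mapping theorem. Put
\[ \tau:=\sum|b_n|^2\,\le\,\sum n|b_n|^2=a . \]
The function $\log|f(\Phi(\zeta))/\zeta|^2$ is harmonic in the disc and equals $\log t+|\Phi|^2$
on its boundary. The mean value property gives
\[ \log t+\tau=\log\bigl(p|b_1|^2\bigr)\le\log(p\tau), \]
which is the first inequality.

The derivative $\Phi'$ is even and has no zeros. Thus $\Phi'=g^2$ with
$g(\zeta)=\sum_{k\ge0}g_k\zeta^{2k}$, and $\ell=\sum|g_k|^2$. For $n=2j+1$ we have
$nb_n=\sum_{k+l=j}g_kg_l$, and therefore $n^2|b_n|^2\le(j+1)\sum_{k+l=j}|g_kg_l|^2$. Summation over $j$ leads to
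\[ \ell^2\ge\sum_{n\text{ odd}}\frac{2n^2}{n+1}\,|b_n|^2\ge\sum_{n\text{ odd}}\frac{7n-3}4\,|b_n|^2=\frac{7a-3\tau}4\,, \]
where we used that $(n-1)(n-3)\ge0$ for odd $n$.
\end{proof}

\begin{prop}\label{slope}
Let $0<t<\max u$ be a regular value of $u$. Then $\sigma(t)\ge1$, and at least one of the
following statements holds:
\begin{enumerate}\itemsep=-1pt
\item[\rm(i)] $\sigma(t)\ge\min\{2,\,12/A(t)\}$.
\item[\rm(ii)] $p>0$, and there exist $\alpha\in(0,1)$ and $\tau>0$ such that $A(t)+\alpha>1$, both
$\alpha-\log\alpha$ and $\tau-\log\tau$ are at most $\log(p/t)$, and
\[ \sigma(t)\ge\frac74+\frac\alpha{1-\alpha}-\frac{3\tau-7}{4\,(A(t)+\alpha-1)}\,. \]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{basic}, the outer boundary of each component of $\Omega:=\{u>t\}$ contributes at least $1$
to $\sigma(t)$. This proves the first assertion, and also (i) if $\Omega$ is disconnected.

Now let $\Omega$ be connected, with outer boundary $C_0$ and inner boundaries $C_1,\dots,C_k$. We mark
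the quantities belonging to $C_i$ by the index $i$. As $\Omega=-\Omega$, we have $C_0=-C_0$. Hence $C_0$
surrounds the origin, and $\nu_0$ is odd. Since $f$ has no zeros in $\ol\Omega$, we have $k\ge1$ and
\[ \nu_0=\sum_{i\ge1}\nu_i,\qquad a_0=A(t)+h,\quad\text{where }\,h:=\sum_{i\ge1}a_i . \]
Moreover $0<\nu_i-a_i\le\nu_0-h$ for $i\ge1$. Therefore \eqref{basic} implies
\[ \sigma(t)\ge\frac{a_0}{a_0-\nu_0}+\frac h{\nu_0-h}=\frac{\nu_0}{a_0-\nu_0}+\frac{\nu_0}{\nu_0-h}\ge\frac{4\nu_0}{A(t)}\,, \]
because the two denominators are positive with sum $A(t)$. For $\nu_0\ge3$ this gives (i).

If $\nu_0=1$, then $k=1$, $\nu_1=1$ and $C_1=-C_1$. Put $\alpha:=a_1<1$. Then $A(t)+\alpha=a_0>1$. As
$s-\log s$ decreases on $(0,1)$, Lemma \ref{riemann} for $C_1$ shows that
$\alpha-\log\alpha\le\log(p/t)$. With the number $\tau$ which the same lemma provides for $C_0$, we get
\[ \sigma(t)\ge\frac{7a_0-3\tau}{4(a_0-1)}+\frac\alpha{1-\alpha}\,. \]
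This is the inequality in (ii).
\end{proof}

\section{The entropy inequality}

We keep the notation of Section 4 and compare $A$ with an explicit function $B$. Put $t_0:=0.36$,
$t_5:=0$, and $t_j:=0.6\,e^{-x_j}$ for $1\le j\le4$, with $x_j$ as in the table below. Define
\[ B(t):=0.956+2\log\frac{t_0}t-\frac14\sum_{j=1}^4\log_+\frac{t_j}t\qquad(0<t<t_0), \]
and $B(t):=0$ for $t\ge t_0$. Then
\[ -tB'(t)=k_j:=\frac{9-j}4\qquad\text{for }\,t_j<t<t_{j-1},\quad1\le j\le5 . \]
The table also lists some auxiliary constants. The columns for $t_j$ and $B(t_j)$ are rounded, and all other
entries are exact.
\[
\begin{array}{c|ccc|ccccc}
j&x_j&t_j&B(t_j)&k_j&B_j&\alpha_j&\tau_j&c_j\\ \hline
1&1.6&0.1211379&3.1343&2&3.13&0.26&2.53&0.4\\
2&1.95&0.0853644&3.7468&1.75&3.74&0.168&3.08&0.8\\
3&2.6&0.0445641&4.7218&1.5&4.72&0.08&4&1.34\\
4&4.5&0.0066654&7.0968&1.25&7.09&0&6.35&2
\end{array}
\]
With the convention $-\log0=\infty$, each row satisfies
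\begin{align}
&\alpha_j-\log\alpha_j>x_j,\qquad\tau_j-\log\tau_j>x_j,\label{tab1}\\
&B_j\le B(t_j)-0.001,\qquad k_j\le\min\{2,\,12/B(t_j)\},\label{tab2}\\
&c_jk_j\le3,\qquad3\tau_j-7\le c_j(B_j+\alpha_j-1),\qquad
k_j\le\frac74+\frac{\alpha_j}{1-\alpha_j}-\frac{c_j}4\,.\label{tab3}
\end{align}
In fact, the left sides in \eqref{tab1} exceed $1.607$, $1.951$, $2.605$ (for $j\le3$) and
$1.601$, $1.955$, $2.613$, $4.501$, respectively. The remaining conditions are read off directly.

\begin{lemma}\label{compare}
Suppose that $p\le3/5$. If $A(s)\ge B(s)$ for some $s\in(0,t_0)$, then $A\ge B$ on $(0,s]$.
\end{lemma}

\begin{proof}
Let $t\in(t_j,t_{j-1})$ be a regular value of $u$ with
\begin{equation}\label{close}
B(t)-0.001\le A(t)\le B(t).
\end{equation}
Then $A(t)>0$, so that Proposition \ref{slope} applies. We claim that $\sigma(t)\ge k_j$. For $j=5$
this is the bound $\sigma\ge1$. Let $j\le4$. In case (i), the claim follows from \eqref{tab2}, since
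$A(t)\le B(t_j)$. In case (ii) put $y:=\log(t/t_j)>0$. Then $\log(p/t)\le x_j-y$. By
\eqref{tab1} we conclude that $\alpha>\alpha_j$ and $\tau<\tau_j$, and further that
\[ y\le(\tau_j-\log\tau_j)-(\tau-\log\tau)\le\tau_j-\tau . \]
Also $A(t)\ge B_j-k_jy$ by \eqref{tab2} and \eqref{close}. In view of \eqref{tab3},
\[ 3\tau-7\le3\tau_j-7-3y\le c_j(B_j+\alpha_j-1-k_jy)\le c_j\bigl(A(t)+\alpha-1\bigr), \]
and hence $\sigma(t)\ge\frac74+\frac{\alpha_j}{1-\alpha_j}-\frac{c_j}4\ge k_j$. The claim is proved.

Up to finitely many exceptions, we thus have $(A-B)'\le0$ at all points of $(0,t_0)$ where
\eqref{close} holds. If the lemma were false, then by continuity there would be an interval
$(s_1,s_2)\subset(0,s)$ on which $-0.001<A-B<0$, and such that $A(s_2)=B(s_2)$. This is
impossible, as $A-B$ is non-increasing on this interval.
\end{proof}

Put $\eta(t):=-1-\log t$. The layer cake formula and Lemma \ref{square} show that
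\begin{equation}\label{momA}
\int_0^\infty A\,dt=1,\qquad2\int_0^\infty tA\,dt\le\frac14,\qquad\int_0^\infty\eta A\,dt=S(f).
\end{equation}
The corresponding integrals for $B$ are elementary:
\begin{equation}\label{momB}
\begin{aligned}
\int_0^\infty B\,dt&=2.956\,t_0-\frac14\sum_{j=1}^4t_j=0.9997\ldots,\\
2\int_0^\infty tB\,dt&=1.956\,t_0^2-\frac18\sum_{j=1}^4t_j^2=0.2504\ldots,\\
\int_0^\infty\eta B\,dt&=2t_0-2.956\,t_0\log t_0-\frac14\sum_{j=1}^4t_j(1-\log t_j)=1.5833\ldots.
\end{aligned}
\end{equation}
We can now argue by counting sign changes, in the manner of Karlin and Novikoff \cite{KN}.

\begin{prop}\label{far}
Let $f$ be an odd polynomial in one variable with $\|f\|=1$ and $|f'(0)|^2\le3/5$. Then $S(f)>1.583$.
\end{prop}

\begin{proof}
Put $\delta:=A-B$. By Lemma \ref{compare} there is $t_*\in[0,t_0]$ such that $\delta\ge0$ on $(0,t_*)$
and $\delta<0$ on $(t_*,t_0)$. On $[t_0,\infty)$ we have $\delta=A\ge0$. According to \eqref{momA} and
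\eqref{momB},
\begin{equation}\label{signs}
\int_0^\infty\delta\,dt>0,\qquad\int_0^\infty t\,\delta\,dt<0 .
\end{equation}
In particular $\int(t-t_0)\,\delta\,dt<0$, which rules out $t_*=0$. Let $L(t)=\beta-\kappa t$ be the secant of
the convex function $\eta$ at $t_*$ and $t_0$, or its tangent if $t_*=t_0$. Then
$\kappa\ge1/t_0$ and $\beta=\eta(t_0)+\kappa t_0\ge-\log t_0>0$. By convexity,
$(\eta-L)\,\delta\ge0$ everywhere. Together with \eqref{signs} this gives
\[ S(f)-\int_0^\infty\eta B\,dt=\int_0^\infty\eta\,\delta\,dt\ge\beta\int_0^\infty\delta\,dt-\kappa\int_0^\infty t\,\delta\,dt>0, \]
and the assertion follows from \eqref{momB}.
\end{proof}

We return to arbitrary dimensions and put the two parts together.

\begin{thm}\label{main}
Let $d\ge1$, and let $F\in\F_d$ be odd with $\|F\|=1$. Then
\begin{equation}\label{mainineq}
S(F)\,\ge\,d+\gamma+\frac1{200}\,\|F-PF\|^2 .
\end{equation}
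In particular $S(F)\ge d+\gamma$, with equality if and only if $F$ is a linear form.
\end{thm}

\begin{proof}
Let $\lambda$ be the minimum of $E$ on the unit sphere of $\Pol_K$. Then
$\lambda\le E(z_1)=d+\gamma+\eps$. By Corollary \ref{onevar} there is a minimizer of the form $f(z_1)$, and
\[ \lambda=d-1+S(f)+\eps|f'(0)|^2 . \]
If $f$ were not linear, then Propositions \ref{gap} and \ref{far} would give $\lambda>d+0.583$. This is
impossible, since $\gamma+\eps=0.5822\ldots$. Hence $f$ is linear, and $\lambda=d+\gamma+\eps$ for every $K$.
As $1-\|PF\|^2=\|F-PF\|^2$, this proves \eqref{mainineq} for polynomials. The general case follows
from Lemma \ref{approx}.
\end{proof}

The constant $1/200$ is certainly not the best one. If $F$ and its first derivatives belong to $\F_d$ and $\|F\|=1$,
then $\int|z|^2u_F\,dm=d+\sum_j\|\partial_jF\|^2$. Theorem \ref{main} therefore improves Carlen's logarithmic
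Sobolev inequality for entire functions \cite{C} by an additive constant.

\begin{corollary}
Let $F\in\F_d$ be odd with $\|F\|=1$. Then
\[ \int|F|^2\log|F|^2\,d\mu\,\le\,\sum_{j=1}^d\int|\partial_jF|^2\,d\mu\,-\,\gamma, \]
and $\gamma$ cannot be replaced by a larger number.
\end{corollary}

\section{Mixed states and pairs of fermions}

The passage to mixed states is a matter of concavity.

\begin{corollary}\label{mixed}
Let $\rho$ be a density operator on $\F_d$ whose range consists of odd functions. Then
\[ S(\rho)\ge d+\gamma+\frac1{200}\bigl(1-\operatorname{tr}(\rho P)\bigr), \]
and $S(\rho)=d+\gamma$ if and only if $\rho$ is the projection onto a linear form.
\end{corollary}

\begin{proof}
Write $\rho=\sum_k\lambda_k\langle\,.\,,F_k\rangle F_k$ with $\lambda_k>0$ and orthonormal odd functions $F_k$. As
$-t\log t$ is strictly concave, $S(\rho)\ge\sum_k\lambda_kS(F_k)$, and equality with a finite value
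forces all $u_{F_k}$ to coincide. In that case the entire functions $F_k$ are proportional, so there is only
one of them. Both assertions now follow from Theorem \ref{main}.
\end{proof}

Finally, consider two identical spinless fermions in $\R^d$, or two electrons in a triplet state.
Their spatial wave function changes its sign when the particles are interchanged. Its Bargmann transform is thus
a function $F\in\F_{2d}$ with $F(z,w)=-F(w,z)$ for $z,w\in\C^d$.

\begin{thm}\label{fermions}
Let $F\in\F_{2d}$ satisfy $\|F\|=1$ and $F(z,w)=-F(w,z)$. Then
\[ S(F)\ge2d+\gamma . \]
Equality holds if and only if $F(z,w)=l(z-w)\,k_b(z)\,k_b(w)$ with some $b\in\C^d$ and a linear form $l$.
\end{thm}

\begin{proof}
The substitution $\xi=(z+w)/\sqrt2$, $\zeta=(z-w)/\sqrt2$ is unitary. It turns $F$ into a function
\[ H(\xi,\zeta)=\sum_\alpha g_\alpha(\xi)\frac{\zeta^\alpha}{\sqrt{\alpha!}} \]
which is odd in $\zeta$. The marginal density $v(\xi):=\|H(\xi,\,.\,)\|^2e^{-|\xi|^2}$ is the Husimi
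function of the density operator $\rho:=\sum_\alpha\langle\,.\,,g_\alpha\rangle g_\alpha$ on $\F_d$. Where
$v(\xi)>0$, let $H_\xi$ be the odd unit vector $H(\xi,\,.\,)/\|H(\xi,\,.\,)\|$. Then
$u_H(\xi,\zeta)=v(\xi)\,u_{H_\xi}(\zeta)$, and both factors are at most $1$. By Tonelli's theorem and
Theorems \ref{lieb} and \ref{main},
\[ S(F)=S(\rho)+\int_{\C^d}S(H_\xi)\,v(\xi)\,dm(\xi)\,\ge\,d+(d+\gamma). \]
In the case of equality, $\rho$ is the projection onto a coherent state $k_a$. Then every $g_\alpha$ is a multiple
of $k_a$, so that $H(\xi,\zeta)=k_a(\xi)h(\zeta)$ with $S(h)=d+\gamma$. By Theorem \ref{main}, $h$ is linear.
Conversely, equality holds for all functions of this form. Since $k_a(\xi)=k_b(z)k_b(w)$ with
$b=a/\sqrt2$, the proof is complete.
\end{proof}

The minimizers are the Slater determinants formed by a coherent state and a first excited state which is centered
at the same point of phase space. For comparison, two distinguishable particles or two bosons have minimal
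entropy $2d$. So for a pair of particles, the Pauli principle raises the minimal Wehrl entropy by exactly
Euler's constant.

\end{document}
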